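\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shH}{\mathcal{H}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\bBr}{\widetilde{\operatorname{Br}}}
\newcommand{\cH}{\check{H}}
\newcommand{\et}{{\text{\rm \'{e}t}}}
\newcommand{\sh}{{\operatorname{sh}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ra}{\rightarrow}
\newcommand{\quadand}{\quad\text{and}\quad}

\begin{document}

\title[\v{C}ech cohomology and pairs of points]
{\'Etale \v{C}ech cohomology needs only pairs of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

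\begin{abstract}
I give a short proof of Schr\"oer's theorem that \v{C}ech cocycles compute
the \'etale cohomology of a noetherian scheme up to degree $n$ if any $n$
points lie in an affine open subset. The main input of the original proof,
Artin's theorem on tensor products of strict henselizations, is proved along
the way, by applying Hensel's Lemma to explicit polynomials. The argument
also shows that the condition for $n=2$ suffices in all degrees, on any
quasicompact scheme.
\end{abstract}

\maketitle

\section*{Introduction}

Artin \cite{Artin 1971} proved that \v{C}ech cohomology agrees with \'etale
cohomology on a noetherian scheme $X$ whose finite subsets are contained in
affine open subsets. In his work on Taylor's bigger Brauer group, Schr\"oer
made this quantitative (\cite{Schroeer 2003}, Theorem 2.1): If any $n$ points
lie in an affine open subset, then the obstruction groups
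$\cH^p_\et(X,\shH^q\shF)$ vanish for $p<n$ and $q>0$. In particular,
$\cH^p_\et(X,\shF)=H^p_\et(X,\shF)$ for $p\leq n$.

His proof has two layers. The deeper one is quoted from \cite{Artin 1971},
Theorem 3.4, and says that a tensor product of strict henselizations of a ring
has strictly local connected components. Artin obtains this by reducing to
polynomial rings over $\ZZ$ and studying absolutely integrally closed rings
and joins of henselizations inside an algebraic closure. (For Artin's method I
rely on the accounts in \cite{Schroeer 2017}, Introduction, and
\cite{Huebner; Schmidt 2021}, Section 6.) The second layer constructs \'etale
coverings by nested noetherian inductions. Later work on the Nisnevich
topology \cite{Schroeer 2017}, \cite{Schroeer 2019} and the tame topology
\cite{Huebner; Schmidt 2021} again builds on Artin's results on joins.

In this note I derive both layers from textbook facts. The first needs no
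reduction to domains, no normality, and no algebraic closure. One works inside
the connected component itself, where the two factors give rise to two
henselian subrings. A quadratic equation shows that the component is local,
and one more polynomial shows that its residue field is separably closed. The
henselian property then comes for free. The second layer becomes a single
induction on the number of factors.

The simpler proof gives a stronger result. The factors are absorbed one at a
time, and the affine open subset may be chosen anew at each step, so only
\emph{pairs} of points ever occur. Consequently
$\cH^p_\et(X,\shF)=H^p_\et(X,\shF)$ holds for \emph{all} $p$ if $X$ is
quasicompact and any two points lie in an affine open subset. I have not seen
this recorded elsewhere.

Several ideas are borrowed. Intersecting the two henselian rings is Artin's
device (\cite{Artin 1971}, Theorem 2.5). The treatment of the residue field
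adapts the classical proof of F.~K.~Schmidt's theorem on fields with two
henselian valuations \cite{Schmidt 1933}. The quadratic equation is in the
spirit of the argument of Hochster and Huneke \cite{Hochster; Huneke 1992} for
Artin's result on sums of prime ideals in absolutely integrally closed
domains. The last step is a streamlined form of the limit arguments in
\cite{Artin 1971}, Section 4 and \cite{Schroeer 2003}, Proposition 2.6. No
result from these papers is used in the proof of the main theorem.

There are three sections. Section 1 contains the commutative algebra. In
Section 2 it is applied to products of strict localizations, and Section 3
gives the vanishing theorem and its consequences.

\section{Rings with two henselian subrings}

All rings are commutative. A ring is \emph{connected} if it has exactly two
idempotents, and \emph{strictly local} if it is local and henselian with
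separably closed residue field. Recall that a local ring $B$ is henselian if
and only if each finite $B$-algebra is a finite product of local rings. In this
case Hensel's Lemma holds: for any $g\in B[Y]$, monic or not, each simple root
of $g$ in $B/\maxid_B$ lifts to a root in $B$ (\cite{Stacks}, Tag 04GG). Recall
also that a nonzero ring is local if and only if, for each element $a$, at
least one of $a$ and $1-a$ is a unit.

Let us call an $A$-algebra $B$ \emph{essentially integral} if each of its
elements is a fraction $b/s$, where $b\in B$ and $s\in B^\times$ are both
integral over $A$. We shall prove Artin's theorem in the following form:

\begin{theorem}
\label{tensor}
Let $A$ be a ring, and $B_1,B_2$ be strictly local, essentially integral
$A$-algebras. Then every connected ring $R$ that is an integral algebra over
$B_1\otimes_A B_2$ is strictly local.
\end{theorem}

The reason for allowing all integral algebras is that we then never have to
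check the henselian property:

\begin{lemma}
\label{criterion}
A connected ring $R$ is strictly local if and only if every connected integral
$R$-algebra is local, and is separably closed in case it is a field.
In particular, connected integral algebras over strictly local rings are
strictly local.
\end{lemma}

\begin{proof}
Suppose $R$ is strictly local, and $R'$ is a connected integral $R$-algebra.
For each $a\in R'$ the subalgebra $R[a]$ is finite and connected, hence local.
So $a$ or $1-a$ is a unit, and $R'$ is local. If $R'$ is a field, it is
algebraic over $R/\maxid_R$, hence separably closed.

Conversely, the condition implies that $R$ is local with separably closed
residue field. A finite $R$-algebra has only finitely many maximal ideals, so
it is a finite product of connected rings. These are local by assumption, so
$R$ is henselian. Finally, the condition is inherited by connected integral
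$R$-algebras, which gives the last assertion.
\end{proof}

The heart of the matter is the following computation.

\begin{proposition}
\label{two subrings}
Let $R$ be a ring and $B,C\subsetneq R$ be henselian local subrings, with $C$
integrally closed in $R$. Set
$$
D=B\cap C,\qquad S=B^\times\cap C,\qquad T=B\cap C^\times,
$$
and suppose that for each $a\in R$ there are $s\in S$ and $t\in T$ with
$sta\in D$. Then $R$ is local. If $R$ is a field, then it is separably closed.
\end{proposition}

\begin{proof}
There is an element $t_0\in T\cap\maxid_B$, because otherwise
$T\subset B^\times$, which would force $R=B$. Likewise there is an element
$s_0\in S\cap\maxid_C$. Given finitely many $a_i\in R$, choose a common
denominator $st$, and replace $s,t$ by $ss_0,tt_0$. This achieves
\begin{equation}
\label{denominators}
s\in B^\times\cap\maxid_C,\qquad t\in\maxid_B\cap C^\times,\qquad
sta_i\in\maxid_B\cap\maxid_C.
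\end{equation}

Fix $a\in R$, choose $s,t$ for it as in (\ref{denominators}), and consider
$$
Y^2-(s+t)Y+sta\in D[Y].
$$
Modulo $\maxid_B$ this is $Y(Y-s)$, so it has a root $u\in\maxid_B$. Being
integral over $C$, the root also lies in $C$. We have
$$
sta=u\,(s+t-u)\quadand st(1-a)=(t-u)(s-u).
$$
The second factors $s+t-u$ and $s-u$ are units in $B$. The first factors $u$
and $t-u$ add up to the unit $t$ of the local ring $C$, so one of them is a
unit in $C$. Hence $a$ or $1-a$ is a unit in $R$, and $R$ is local.

Now suppose $R$ is a field. We have to find a root for each monic separable
polynomial $f\in R[Y]$ of degree $d\geq 2$. Rescaling the variable by a common
denominator of the coefficients, we may assume that $f$ is monic with
coefficients in $D$. Write $1=h_0f+h_1f'$ in $R[Y]$, choose $s,t$ as in
(\ref{denominators}) for the coefficients of $h_0$ and $h_1$, and consider
$$
tf(Y)+s^3(Y^d-Y)\in D[Y].
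$$
Modulo $\maxid_B$ this has the simple root $0$, so it has a root $u\in B$. The
leading coefficient $t+s^3$ is a unit in $C$, so again $u\in C$. Setting
$e=f'(u)$ and using $t\in C^\times$, we get
$$
f(u)\in s^3C\quadand s=sh_0(u)f(u)+sh_1(u)e\in s^3C+eC.
$$
Since $s\in\maxid_C$, the second relation gives $s\in eC$. The first then gives
$f(u)=e^2c$ for some $c\in\maxid_C$. By Taylor expansion,
$$
f(u+eY)=e^2\bigl(c+Y+Y^2h(Y)\bigr)
$$
for some $h\in C[Y]$. The polynomial in brackets has the simple root $0$ modulo
$\maxid_C$, hence a root $y\in C$. Then $u+ey$ is a root of $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tensor}]
Connected integral $R$-algebras satisfy the same hypothesis as $R$. By Lemma
\ref{criterion}, it therefore suffices to show that $R$ is local, and separably
closed in case it is a field. Let $B,C\subset R$ be the integral closures of
the images of $B_1,B_2$. As subrings of $R$ they are connected, so they are
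strictly local by Lemma \ref{criterion}. If one of them equals $R$, we are
done.

Otherwise we apply Proposition \ref{two subrings}, and have to check that the
subring $(ST)^{-1}D\subset R$ is all of $R$. It is integrally closed in $R$,
because $D$ is. It contains the image of $B_1$: if $b\in B_1$ and
$s\in B_1^\times$ are integral over $A$, then $b$ maps into $D$ and $s$ maps
into $S$. In the same way it contains the image of $B_2$. Since $R$ is integral
over $B_1\otimes_AB_2$, we conclude $(ST)^{-1}D=R$.
\end{proof}

\section{Products of strict localizations}

In this section, $X$ is a scheme in which any two points lie in an affine open
subset. Such a scheme is separated, as noted in \cite{Schroeer 2003},
Proposition 1.1: the subsets $W\times_\ZZ W$ with $W\subset X$ affine open cover
$X\times_\ZZ X$, and the diagonal is closed in each of them. From now on,
products without subscript are taken over $X$. By separatedness, such products
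of affine schemes are affine.

We need two remarks on an $A$-algebra $B$. First, the fractions $b/s$ in the
definition of essential integrality form a subalgebra, and homomorphisms of
$A$-algebras preserve such fractions. So $B$ is essentially integral whenever it
is generated by images of essentially integral algebras. Second, if $A\ra B$
factors over a localization $A'$ of $A$, then $B$ is essentially integral over
$A$ if and only if it is so over $A'$. Indeed, if $b$ and $s$ are integral over
$A'$, both become integral over $A$ after multiplication by a suitable element
of $A$ that is invertible in $A'$.

Let $Z=\Spec(B)$ be an $X$-scheme with $B$ strictly local, and $x\in X$ be the
image of its closed point. Then $Z\ra X$ factors over each affine open
neighborhood $\Spec(A)$ of $x$. Let us call $Z$ a \emph{germ} if $B$ is
essentially integral over $\O_{X,x}$. By the second remark, it is equivalent to
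demand this over $A$, for one or for all such neighborhoods.

The \emph{strict localizations} $\Spec(\O^\sh_{X,x})$ are germs. This follows
from the first remark: by the local structure of \'etale morphisms
(\cite{Stacks}, Tag 00UE), each element of $\O^\sh_{X,x}$ comes from an algebra
$(A[Y]/(f))_g$ with $f$ monic, and such an algebra is essentially integral.

A connected component of an affine scheme is the intersection of its
open-and-closed neighborhoods (\cite{Stacks}, Tag 00EG). We regard it as their
inverse limit, which is a closed subscheme.

\begin{proposition}
\label{components}
Let $Z_1,\ldots,Z_m$ be germs, $m\geq 1$. Then each connected component $K$ of
the affine scheme $Z_1\times\ldots\times Z_m$ is a germ.
\end{proposition}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. For $m\geq 2$, the
projection of $K$ to $Z_1\times\ldots\times Z_{m-1}$ has image in a connected
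component $K'$. It factors over all open-and-closed neighborhoods of $K'$, hence
over the scheme $K'$. Thus $K$ is a closed subscheme of $K'\times Z_m$.

By induction, $K'$ is a germ. Choose an affine open subset $\Spec(A)\subset X$
containing the images of the two closed points of $K'=\Spec(B_1)$ and
$Z_m=\Spec(B_2)$. Then $B_1,B_2$ are essentially integral $A$-algebras, and
$K=\Spec(R)$ for a connected quotient $R$ of $B_1\otimes_AB_2$. This ring is
strictly local by Theorem \ref{tensor}, and essentially integral over $A$ by
the first remark.
\end{proof}

To pass to cohomology, we use two standard facts. The spectrum of a strictly
local ring has no higher \'etale cohomology (\cite{Stacks}, Tag 03QO). And
\'etale cohomology is \emph{continuous}: for a filtered inverse system of affine
schemes $Y_\alpha$ over some base, and an abelian \'etale sheaf $\shF$ on that
base, we have
$$
\varinjlim H^q_\et(Y_\alpha,\shF)=H^q_\et(\varprojlim Y_\alpha,\shF)
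$$
(\cite{SGA 4b}, Expos\'e VII, Corollary 5.8). Here and below, inverse images of
$\shF$ are denoted by the same letter.

\begin{corollary}
\label{acyclic}
Let $Z=Z_1\times\ldots\times Z_m$ be a product of germs, $m\geq 1$. Then
$H^q_\et(Z,\shF)=0$ for all $q>0$ and all abelian sheaves $\shF$.
\end{corollary}

\begin{proof}
By Proposition \ref{components}, a given class vanishes on each connected
component. By continuity, it vanishes on an open-and-closed neighborhood of each
component. Finitely many of these cover $Z$, and we may shrink them so that they
form a partition of $Z$. Hence the class is zero.
\end{proof}

\section{Vanishing of the obstruction groups}

Given an abelian sheaf $\shF$ on the \'etale site of a scheme $X$, write
$\shH^q\shF$ for the presheaf $U\mapsto H^q_\et(U,\shF)$. The difference between
\v{C}ech cohomology and sheaf cohomology is governed by the spectral sequence
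\begin{equation}
\label{spectral}
E_2^{pq}=\cH^p_\et(X,\shH^q\shF)\Longrightarrow H^{p+q}_\et(X,\shF),
\end{equation}
see \cite{Milne 1980}, Chapter III, Proposition 2.7. Our main result is:

\begin{theorem}
\label{vanishing}
Let $X$ be a quasicompact scheme in which any two points lie in an affine open
subset, and $\shF$ be an abelian sheaf on $X_\et$. Then
$\cH^p_\et(X,\shH^q\shF)=0$ for all $p\geq 0$ and $q>0$. Consequently, the
canonical map $\cH^p_\et(X,\shF)\ra H^p_\et(X,\shF)$ is bijective for all
$p\geq 0$.
\end{theorem}

This contains \cite{Schroeer 2003}, Theorem 2.1 and Corollary 2.2:

\begin{corollary}
\label{tuples}
Let $n\geq 0$, and $X$ be a noetherian scheme in which each $n$-tuple of points
lies in an affine open subset. Then $\cH^p_\et(X,\shH^q\shF)=0$ for $p<n$,
$q>0$, and all abelian sheaves $\shF$. The map
$\cH^p_\et(X,\shF)\ra H^p_\et(X,\shF)$ is bijective for $p\leq n$ and injective
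for $p=n+1$.
\end{corollary}

\begin{proof}
For $n\geq 2$ the theorem applies, since a pair extends to an $n$-tuple by
repetition. For $n\leq 1$ the vanishing concerns at most $p=0$. There it holds
on any scheme, because a class of positive degree dies on each strict
localization, hence by continuity on some \'etale covering. The second assertion
follows from the first and (\ref{spectral}).
\end{proof}

The theorem applies to toric varieties and their subschemes, where any two
points lie in an affine open subset by \cite{Wlodarczyk 1993}, page 709. Thus
the comparison in degree two from \cite{Schroeer 2003}, Corollary 2.3 holds in
every degree. We also recover the application to the bigger Brauer group
(\cite{Schroeer 2003}, Theorem 4.1), which Heinloth and Schr\"oer
\cite{Heinloth; Schroeer 2009} have since extended to all noetherian schemes by
means of twisted sheaves:

\begin{corollary}
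If $X$ is noetherian and any two points lie in an affine open subset, then
$\bBr(X)=H^2_\et(X,\GG_m)$.
\end{corollary}

\begin{proof}
The deduction is the same as in \cite{Schroeer 2003}. On any noetherian scheme,
the construction of Raeburn and Taylor (\cite{Raeburn; Taylor 1985}, proof of
Theorem 3.6) gives
$\cH^2_\et(X,\GG_m)\subset\bBr(X)\subset H^2_\et(X,\GG_m)$. The outer groups
agree by Theorem \ref{vanishing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
Set $m=p+1$. Since $X$ is quasicompact and $\shH^q\shF$ turns disjoint unions
into products, each class in $\cH^p_\et(X,\shH^q\shF)$ is represented by some
$\beta\in H^q_\et(U^m,\shF)$, where $U\ra X$ is an \'etale surjection with $U$
affine. We prove the following assertion by induction on $k=0,\ldots,m$:

\smallskip
\emph{For any strict localizations $Z_{k+1},\ldots,Z_m$ of $U$, there is an
\'etale surjection $V\ra U$ with $V$ affine such that $\beta$ vanishes on
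$V^k\times Z_{k+1}\times\ldots\times Z_m$.}
\smallskip

\noindent
For $k=m$ this says that the cocycle $\beta$ becomes zero on a refinement of
$U$, which is what we want. For $k=0$ it follows from Corollary \ref{acyclic},
because strict localizations of $U$ are strict localizations of $X$.

Suppose the assertion holds for some $k<m$. Fix $Z_{k+2},\ldots,Z_m$, and let
$Z$ be their product, with $Z=X$ if there are no factors. For each point
$u\in U$, the induction hypothesis gives an \'etale surjection $V_u\ra U$ with
$V_u$ affine such that $\beta$ vanishes on
$V_u^k\times\Spec(\O^\sh_{U,u})\times Z$. By continuity, it vanishes on
$V_u^k\times N_u\times Z$ for some affine \'etale neighborhood $N_u\ra U$ of
$u$. The images of the $N_u$ are open, so finitely many
$N_{u_1},\ldots,N_{u_r}$ cover $U$. Set
$$
W_i=N_{u_i}\times_UV_{u_1}\times_U\ldots\times_UV_{u_r}
\quadand
V=W_1\amalg\ldots\amalg W_r.
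$$
Then $V$ is affine and $V\ra U$ is an \'etale surjection. The scheme
$V^{k+1}\times Z$ is the disjoint union of the $V^k\times W_i\times Z$, and the
$i$-th summand maps over $U^m$ to $V_{u_i}^k\times N_{u_i}\times Z$. Hence
$\beta$ vanishes on $V^{k+1}\times Z$, which completes the induction.

So the spectral sequence (\ref{spectral}) is concentrated in the row $q=0$, and
its edge maps $\cH^p_\et(X,\shF)\ra H^p_\et(X,\shF)$ are bijective.
\end{proof}

Schr\"oer \cite{Schroeer 2017} conjectures that the comparison holds on all
quasicompact separated schemes. Apart from separatedness, we used the hypothesis
on pairs only to choose the ring $A$ in Proposition \ref{components}. The
conjecture would therefore follow from a positive answer to:

\begin{question}
On an arbitrary separated scheme, is each connected component of a product of
two germs again a germ?
\end{question}

\end{document}
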